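\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{From Painlev\'e V to differential transcendence:\\
an impurity in a Fermi sea at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zero temperature equal time Green's function of a particle
coupled to a one-dimensional Fermi sea by a $\delta$-potential of strength
$c$. Recher and Kohler expressed it through Painlev\'e V for $c=\infty$ and
conjectured that a relation to Painlev\'e equations persists at finite $c$.
We prove that this is true to every order of the convergent expansion in
$1/c$, and false for its sum. For every $0<c<\infty$ and every momentum
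inside the Fermi sea, the Green's function satisfies no algebraic ordinary
differential equation of any order. The proof combines the large distance
expansion with H\"older's theorem on the Gamma function and the
transcendence of $\pi$.

\medskip
\noindent\textbf{Keywords} Bethe Ansatz $\cdot$ Painlev\'e equations $\cdot$
Fredholm determinants $\cdot$ differential transcendence
\end{abstract}

\section{Introduction}\label{intro}

Few correlation functions of one-dimensional quantum gases are known at all
distances. Effective theories describe their decay \cite{gia04}, but not the
crossover to short distances. The standard example of a complete answer is
the density matrix of hardcore Bosons, which Jimbo, Miwa, M\^ori and Sato
expressed through a solution of Painlev\'e V \cite{jim80}. For the Bose gas
the first correction in the inverse coupling is built from the same
transcendents \cite{cre81,jim81,for06}. It is natural to ask whether such a
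description survives at finite coupling.

A simple setting for this question is McGuire's model of one distinguishable
particle in a Fermi sea \cite{mcg65}. Recher and Kohler \cite{rec12} showed
that in the hardcore limit its equal time Green's function $G(x)$ is a
$\tau$-function of Painlev\'e V for every total momentum $K$ inside the sea.
They deduced a decay with exponent $(1+K^2/k_{\rm F}^2)/2$. The same function
describes impenetrable anyons \cite{san08,gam20}. Ref.~\cite{rec12} ends with
the conjecture that the connection with Painlev\'e equations extends beyond
the hardcore limit.

The thermodynamic limit at finite coupling has since been performed. Gamayun,
Lychkovskiy and Zvonarev \cite{gam20} wrote $G$ in terms of Fredholm
determinants and extracted its leading decay; related results are in
\cite{gam15,gam22}. The kernel is a generalized sine kernel. Such kernels have
been analysed asymptotically in \cite{kit09,goe26}, and for smooth weights
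they are known to lead to partial differential and integro-differential
equations \cite{its90,cla23}. These results do not decide whether $G$ obeys
an ordinary differential equation, and to our knowledge the conjecture has
remained open.

The conjecture can be read order by order in $1/c$, or at fixed $c$. We settle
it in both forms.
\begin{itemize}
\item[(I)] The expansion of $G$ in $1/c$ converges for large $c$. Every
coefficient in the expansion of $\partial_x\ln G$ is a finite rational
expression in $x$, two $\tau$-functions of Painlev\'e V, and their derivatives
with respect to $x$ and to the parameter in their initial condition.
\item[(II)] If $0<c<\infty$ and $|K|<k_{\rm F}$, there is no nonzero
polynomial $Q$ with complex coefficients such that
$Q(x,G,G',\ldots,G^{(r)})=0$ on an interval of the positive axis.
\end{itemize}
In (II) the order $r$ and the coefficients may depend on $c$ and $K$ in any
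way. The functions that do satisfy such an equation include all Painlev\'e
transcendents, and their class is closed under algebraic operations,
differentiation, integration and composition \cite{rub89}. Hence no finite
formula of this kind represents $G$ at any finite nonzero coupling.

We use several ideas from earlier work. The linear problem is that of Its,
Izergin, Korepin and Slavnov \cite{its90}. The asymptotic analysis follows
Deift and Zhou \cite{dei93} and Kitanine et al.\ \cite{kit09}, from whom we
take the local solutions with a variable exponent. We redo this analysis
because our parameters violate the smallness assumption of \cite{kit09}. Ritt
and Gourin \cite{rit27} used the fact that a power series solving an algebraic
differential equation has only finitely many algebraically independent
coefficients. We adapt this principle to an oscillating asymptotic series and
combine it with H\"older's theorem \cite{hol87}.

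Sec.~\ref{model} defines the model and recalls the determinant formula. In
Sec.~\ref{green} we prove (I) and derive the large distance expansion. Result
(II) is proved in Sec.~\ref{trans}, and Sec.~\ref{summary} contains our
conclusions. Two auxiliary facts are treated in the appendices.

\section{Model}\label{model}

We consider $N$ spinless Fermions at positions $x_j$ and one extra particle of
the same mass at position $y$, on a ring of length $L$. In the units of
\cite{rec12} the Hamiltonian is
\begin{equation}
\hat H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
-\frac{\partial^2}{\partial y^2}+4c\sum_{j=1}^N\delta(x_j-y),\qquad c>0 .
\end{equation}

\subsection{Bethe Ansatz Equations}

An eigenfunction $\Psi(x_1,\ldots,x_N,y)$ is labelled by $N+1$ quasimomenta
and a real number $\Lambda$, with
\begin{equation}
k_jL=2\pi\Big(m_j+\frac12\Big)-2\arctan\frac{k_j-\Lambda}{c},
\qquad K=\sum_{j=1}^{N+1}k_j\in\frac{2\pi}{L}\Z .
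\end{equation}
As in \cite{rec12} we take $N$ odd and let the $m_j$ run through the integers
from $-(N+1)/2$ to $(N-1)/2$.

\subsection{Thermodynamic Limit}

Let $N,L\to\infty$, with units such that $k_{\rm F}=\pi N/L=1$. Then
\begin{equation}\label{nu}
K=1-\int_{-1}^1\nu(q)\,dq,\qquad
\nu(q)=\frac12+\frac1\pi\arctan\frac{q-\Lambda}{c},
\end{equation}
so that $\Lambda\in\mathbb R$ corresponds to $|K|<1$. For $x\ge0$ and
normalized $\Psi$, the Green's function is
\begin{equation}
G(x)=\lim L\int dx_1\cdots dx_N\,
\Psi(x_1,\ldots,x_N,0)\,\Psi^*(x_1,\ldots,x_N,x).
\end{equation}
Our starting point is the value of this limit given in Sec.~3.1 of
\cite{gam20}. Put $e_+(q)=\pi^{-1}e^{iqx/2+i\pi\nu(q)}$ and
$e_-(q)=e^{-iqx/2}\sin\pi\nu(q)$. Then
\begin{equation}\label{glz}
G(x)=\det(1+\mathcal K+\mathcal W)-\det(1+\mathcal K),
\end{equation}
where the operators act on $[-1,1]$ and have the kernels
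\[
\mathcal K(q,q')=\frac{e_+(q)e_-(q')-e_-(q)e_+(q')}{q-q'},\qquad
\mathcal W(q,q')=\frac{e_-(q)e_-(q')}{\int_{-1}^1\sin^2\pi\nu(k)\,dk}.
\]

We put this formula into a more flexible form. Let $\theta$ be an entire
function, and let $\mu$ be a complex measure supported on $[-1,1]$ and
finitely many further points. Let $\mathcal L$ and $\mathcal P$ be the
integral operators whose kernels with respect to $e^{-iq'x}d\mu(q')$ are
\begin{equation}\label{kernel}
\mathcal L(q,q')=\frac{\theta(q)e^{iqx}-\theta(q')e^{iq'x}}{q-q'},
\qquad \mathcal P(q,q')=1 .
\end{equation}
Their Fredholm series define two entire functions of $x$,
\begin{equation}
\tau_0=\det(1+\mathcal L),\qquad
\tau_1=\det(1+\mathcal L+\mathcal P)-\tau_0 .
\end{equation}
The \emph{physical data} are $\theta(z)=z-a$ and $d\mu=\rho(q)\,dq$ on
$[-1,1]$, where
\begin{equation}\label{phys}
\rho(q)=\frac{\kappa}{(q-a)(q-b)},\qquad
a=\Lambda+ic,\quad b=\Lambda-ic,\quad\kappa=-\frac c\pi .
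\end{equation}
For these data $e_+=-\theta e^{iqx}e_-/(\pi c)$ and
$e_-^2=-\pi c\rho e^{-iqx}$. Conjugation with $e_-$ therefore turns
$\mathcal K$ into $\mathcal L$ and $\mathcal W$ into $\mathcal P/\mu_0$, where
$\mu_k=\int q^kd\mu$. A determinant is affine in a perturbation of rank one,
so
\begin{equation}\label{Gtau}
G(x)=\frac{\tau_1(x)}{\mu_0},\qquad \tau_1(0)=\mu_0,\qquad\tau_0(0)=1+\mu_0 .
\end{equation}
Here $\mu_0=\nu(-1)-\nu(1)\in(-1,0)$. We also define
\begin{equation}\label{S}
S(z)=1+2\pi i\,\theta(z)\rho(z).
\end{equation}
For the physical data $S=(z-a)/(z-b)=e^{2\pi i\nu(z)}$.

\section{Equal Time Green's Function}\label{green}

We first express $\varphi=\partial_x\ln\tau_1$ through a linear problem.
Denote the Pauli matrices by $\sigma_1,\sigma_3$ and put
\begin{equation}
E(z)=e^{izx\sigma_3/2},\qquad
M(z)=\mat{1+\theta C}{\theta}{C}{1},\qquad
C(z)=\int\frac{d\mu(q)}{z-q}.
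\end{equation}
Assume $\tau_0(x)\neq0$. Let $\mathbf e(z)=(\theta(z)e^{izx},1)^T$ and
$\mathbf f=(1+\mathcal L)^{-1}\mathbf e$, and define
\begin{equation}\label{Y}
Y(z)=1-\int\frac{\mathbf f(q)\,\big(1,\,-\theta(q)e^{iqx}\big)}{z-q}\,
e^{-iqx}d\mu(q)=1+\sum_{k\ge1}\frac{Y_k}{z^k}.
\end{equation}
The equation $\mathbf f=\mathbf e-\mathcal L\mathbf f$ extends $\mathbf f$ to
an entire function and says that $\mathbf f=Y\mathbf e$. The first column of
$Y$ differs from $-Ce^{-izx}\mathbf f$ by an entire function. These two facts
show that
\begin{equation}\label{entire}
\Phi=YEM\quad\text{is entire in }z .
\end{equation}
Liouville's theorem gives $\det Y=1$ and
$\partial_x\Phi\,\Phi^{-1}=\frac i2(z\sigma_3+[Y_1,\sigma_3])$. The latter
means
\begin{equation}\label{rec}
\partial_xY_k=\frac i2[\sigma_3,Y_{k+1}]+\frac i2[Y_1,\sigma_3]Y_k .
\end{equation}
The $x$-derivative of $\mathcal L(q,q')e^{-iq'x}$ is the rank one kernel
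$i\theta(q)e^{i(q-q')x}$, and $\mathcal P$ has rank one as well. Comparison
with Eq.~\eqref{Y} yields
\begin{equation}\label{Y1}
\partial_x\ln\tau_0=-i(Y_1)_{11},\qquad u:=(Y_1)_{21}=-\frac{\tau_1}{\tau_0}.
\end{equation}
For $k=1$ the $21$ entry of Eq.~\eqref{rec} reads
$\partial_xu=-i(Y_2)_{21}+iu(Y_1)_{11}$. Thus
\begin{equation}\label{phi}
\varphi=-i\,\frac{(Y_2)_{21}}{(Y_1)_{21}} .
\end{equation}

Suppose that on $[-1,1]$ the measure has a holomorphic density $\rho$ and
$\theta$ has no zero. With $\Theta={\rm diag}(\theta,1)$ we then have, near
this interval,
\begin{equation}\label{local}
\Theta^{-1}M\Theta=\mat1101\mat10{\theta C}1,\qquad
\theta C=\frac{S(z)-1}{2\pi i}\ln\frac{z+1}{z-1}+\text{holomorphic}.
\end{equation}
Consequently, a local solution of condition \eqref{entire} for $\theta=1$ and
constant $S$ gives one for the actual data: we substitute $S(z)$ for the
constant and conjugate with $\Theta$. Both of the following subsections rely
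on this.

\subsection{Expansion around the Hardcore Limit}\label{strong}

We fix $\lambda=\Lambda/c$ and put $\varepsilon=1/c$. Dividing $\theta$ and
multiplying $\mu$ by the constant $-a$ does not change $G$. The data become
\begin{equation}
\theta(z)=1-\frac{\varepsilon z}{\lambda+i},\qquad
S(z)=1-\xi_\varepsilon(z),\qquad
\xi_\varepsilon(z)=\frac{2}{1+i\lambda-i\varepsilon z},
\end{equation}
and $\rho$ is a fixed multiple of $1/(1+(\lambda-\varepsilon q)^2)$. Hence
$\tau_1$ is holomorphic in the disc $|\varepsilon|<\sqrt{1+\lambda^2}$. The
number $\mu_0$ is proportional to
$[\arctan(\lambda+\varepsilon)-\arctan(\lambda-\varepsilon)]/\varepsilon$,
which has no zero in this disc. Therefore
\begin{equation}\label{conv}
G(x)=\sum_{n\ge0}c^{-n}G_n(x)\quad
\text{converges for all $x$ if } c^2+\Lambda^2>1 .
\end{equation}

At $\varepsilon=0$ the data depend only on $\xi=2/(1+i\lambda)$, which we
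regard as a complex variable. Then $\tau_1=i\xi G_0(x,\xi)/\pi$, and
$\tau_0=D(x,\xi)$ is the determinant of
$1-\xi\frac{\sin(x(q-q')/2)}{\pi(q-q')}$ on $[-1,1]$. Both are
$\tau$-functions of Painlev\'e V \cite{jim80,rec12}. More precisely,
\begin{equation}\label{PV}
(x\sigma'')^2+4(x\sigma'-\sigma-m)\big(x\sigma'-\sigma+(\sigma')^2\big)=0
\end{equation}
holds with $m=0$ for $\sigma=x\partial_x\ln D=-\xi x/\pi+\ldots$, and with
$m=1$ for $\sigma=x\partial_x\ln G_0=-x^2/3+\xi x^3/(6\pi)+\ldots$\,.

Let $\mathcal F$ be the ring generated by $x$, $1/D$, $1/G_0$ and all
$\partial_x^j\partial_\xi^kD$, $\partial_x^j\partial_\xi^kG_0$ with
$j,k\ge0$. Its coefficients are the rational functions of $\xi$ that are
regular for real $\lambda$. The ring is closed under $\partial_x$ and
$\partial_\xi$. Let $Y^0(z,\xi)$ be the matrix \eqref{Y} at $\varepsilon=0$.

We claim that all $Y^0_k$ have entries in $\mathcal F$. For $k=1$ this follows
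from Eq.~\eqref{Y1}, from ${\rm tr}\,Y_1=0$, and from the relation
$\partial_x(Y_1)_{11}=-iu(Y_1)_{12}$ contained in Eq.~\eqref{rec}.
Eq.~\eqref{rec} also gives the off-diagonal part of $Y^0_{k+1}$ in terms of
$Y^0_1$ and $Y^0_k$.

For the diagonal parts, note that at $\varepsilon=0$ the only nonzero entry of
$M^{-1}\partial_zM$ is $C'\propto(z^2-1)^{-1}$. By Eq.~\eqref{entire} and
Liouville's theorem,
\begin{equation}
\partial_zY^0+\frac{ix}2[Y^0,\sigma_3]
=\frac{\mathcal A_1z+\mathcal A_2}{z^2-1}\,Y^0,
\end{equation}
where $\mathcal A_1=\frac{ix}2[Y^0_1,\sigma_3]$ and
$\mathcal A_2=\frac{ix}2[Y^0_2,\sigma_3]-(1+\mathcal A_1)Y^0_1$ have entries
in $\mathcal F$. Take the diagonal part of this equation at order $z^{-k-1}$.
Since $\mathcal A_1$ is off-diagonal, it expresses the diagonal of $-kY^0_k$
through the off-diagonal part of $Y^0_k$ and the $Y^0_j$ with $j<k$. The claim
follows by induction.

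Now fix $x$ with $DG_0\ne0$ and let $\varepsilon$ be small. By
Eqs.~\eqref{entire} and \eqref{local},
\[
R^{\rm in}=Y\,\Theta\,Y^0(z,\xi_\varepsilon(z))^{-1}\Theta^{-1}
\]
is holomorphic for $|z|\le2$. The matrix $R^{\rm out}=Y\,Y^0(z,\xi)^{-1}$ is
holomorphic for $|z|\ge2$ and tends to $1$ at infinity. Both are holomorphic
in $\varepsilon$ and equal $1$ at $\varepsilon=0$. On the circle $|z|=2$ they
are related by $R^{\rm out}=R^{\rm in}V$, with
\begin{equation}
V=\Theta\,Y^0(z,\xi_\varepsilon(z))\,\Theta^{-1}\,Y^0(z,\xi)^{-1}
=1+\sum_{n\ge1}\varepsilon^nV_n(z).
\end{equation}
Each $V_n$ is holomorphic for $|z|>1$, is $\mathcal O(z^n)$ at infinity, and
has Laurent coefficients with entries in $\mathcal F$. At order
$\varepsilon^n$ we obtain
\begin{equation}\label{algo}
R^{\rm out}_n-R^{\rm in}_n=\sum_{j=0}^{n-1}R^{\rm in}_jV_{n-j}.
\end{equation}
By induction, $-R^{\rm in}_n$ is the polynomial part of the right hand side and
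$R^{\rm out}_n$ is the remainder. Every Laurent coefficient is a finite sum
with entries in $\mathcal F$. Inserting $Y=R^{\rm out}Y^0$ into
Eq.~\eqref{phi} gives
\begin{equation}\label{resultI}
\partial_x\ln G=\sum_{n\ge0}c^{-n}\varphi_n,\qquad
\varphi_n\in\mathcal F\quad\text{for all }n .
\end{equation}
Together with Eq.~\eqref{conv}, this proves (I).

The first order can be written down at once. To this order
$\theta=e^{i\varepsilon z\bar\xi/2}$ with $\bar\xi=2/(1-i\lambda)$, which
shifts $x$ by $\varepsilon\bar\xi/2$. The variation $i\varepsilon\xi^2z/2$ of
$\xi_\varepsilon$ is odd in $z$ and does not change $\tau_0$. By
Eq.~\eqref{algo} it changes $Y$ by
$\frac i2\varepsilon\xi^2(z\,\partial_\xi Y^0-\partial_\xi Y^0_1\,Y^0)$. By
Eqs.~\eqref{rec} and \eqref{Y1} it therefore changes $u$ by
$-\frac12\varepsilon\xi^2[u_{x\xi}+2u(\ln D)_{x\xi}]$, where subscripts denote
derivatives. Since $\mu_0$ is even in $\varepsilon$, we find with $g=\xi G_0$
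\begin{equation}\label{first}
G_1=\frac{\bar\xi}{2}\,\partial_xG_0
-\frac{\xi}{2D}\big(g_{x\xi}D-g_xD_\xi-g_\xi D_x+gD_{x\xi}\big).
\end{equation}
A similar combination occurs in the first correction for the Bose gas
\cite{jim81,for06}. For small $x$, Eq.~\eqref{first} gives
$G_1=(-2i\lambda x+x^2/\pi)/(3+3\lambda^2)+\mathcal O(x^3)$, in agreement with
the short distance coefficients of \cite{rec12}.

\subsection{Finite Interaction Strength}\label{large}

We turn to large distances at fixed $c$. In Sec.~\ref{trans} we shall need
data slightly more general than the physical ones. We keep $\theta=z-a$ and the
form \eqref{phys} of $\rho$, but let $a,b,\kappa$ be independent complex
numbers close to their physical values. We also admit two small point masses,
\begin{equation}\label{general}
d\mu=\rho(q)\,dq+m_a\delta_a+m_b\delta_b .
\end{equation}
By Eq.~\eqref{Gtau}, neither $\tau_0$ nor $\tau_1$ vanishes identically. The
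relation $e^{2\pi i\nu}=S=1+2\pi i\kappa/(z-b)$ defines a function $\nu$ close
to \eqref{nu}. Near $[-1,1]$ it is holomorphic and satisfies $0<\re\nu<1$.

Put $j_a=1$ if $m_a\neq0$ and $j_a=0$ otherwise, and define $j_b$ likewise. We
assume that there are integers $n_\pm$ with
\begin{equation}\label{cond}
n_+-n_-=j_a-j_b-1,\qquad |\re s|<1,\qquad s:=\nu(1)+\nu(-1)+n_++n_- .
\end{equation}
For the physical data we can take $n_+=-1$ and $n_-=0$. In general such
integers exist if $\re[\nu(1)+\nu(-1)]\notin\Z$, because the first condition
fixes $n_++n_-$ only modulo $2$.

\paragraph{An approximate solution.}
We shall construct a matrix
\begin{equation}\label{X}
X(z)=\big(1+X_1/z+\ldots\big)z^{-\sigma_3}\quad\text{with $XEM$ entire.}
\end{equation}
This matrix determines $\varphi$. Indeed, $\det X=1$, and $YX^{-1}$ is entire
wherever $\tau_0\ne0$. Its second row tends to $(u,0)$ at infinity and hence
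equals $(u,0)$. So $u\ne0$ and $Y_{21}=uX_{11}$, and Eq.~\eqref{phi} becomes
\begin{equation}\label{phiX}
\varphi=-i(X_1)_{11}.
\end{equation}

Define the scalar function
\begin{equation}\label{d}
d(z)=\frac{(z-b)^{j_b}}{(z-a)^{j_a}}\,\frac{(z-1)^{n_+}}{(z+1)^{n_-}}\,
\exp\int_{-1}^1\frac{\nu(q)\,dq}{q-z}
=\frac1z\Big(1+\frac{d_1}{z}+\ldots\Big).
\end{equation}
On $(-1,1)$ it obeys $d(q+i0)=S(q)\,d(q-i0)$. Near $z=\pm1$ it has the form
\[
d=d_\pm(z)\,(\pm z-1)^{\pm\alpha_\pm(z)},\qquad \alpha_\pm(z)=\nu(z)+n_\pm ,
\]
where $d_\pm$ is holomorphic and nonzero. We now divide the plane into regions
and define in each a matrix $P$ such that $PM$ is holomorphic there.

\begin{itemize}
\item[(i)] In the discs $|z\mp1|<\delta$ we put $\zeta_\pm=x(\pm z-1)$ and
$B_\pm=\theta^{1/2}d_\pm\,(e^{ix/2}x^{-\alpha_\pm(z)})^{\pm1}$. We take,
respectively,
\[
P=B_+^{\sigma_3}\,Z_{\alpha_+(z)}(\zeta_+)\,\theta^{-\sigma_3/2},\qquad
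P=B_-^{\sigma_3}\,\sigma_1Z_{\alpha_-(z)}(\zeta_-)\sigma_1\,
\theta^{-\sigma_3/2}.
\]
Here $Z_\alpha$ is the confluent hypergeometric matrix of
Appendix~\ref{appA}. By Eqs.~\eqref{local} and \eqref{log}, the logarithms in
$PM$ cancel.

\item[(ii)] In the rest of the strip $|\re z|<1$, $|\im z|<\delta/2$ we take
$P=d^{\sigma_3}ET$, with
\[
T=\mat1{(S^{-1}-1)\theta}01\ \text{ for }\im z>0,\qquad
T=\mat10{(S^{-1}-1)/\theta}1\ \text{ for }\im z<0 .
\]
Using $\theta(q)[C(q-i0)-C(q+i0)]=S(q)-1$, one checks by multiplication that
$PM$ has no jump on the real axis.

\item[(iii)] If $j_a=1$ we remove a small disc around $a$, and if $j_b=1$ a
small disc around $b$. In these discs we take $P=d^{\sigma_3}ET$ with,
respectively,
\[
T=\mat1{-\theta-1/C}01,\qquad T=\mat10{-C/(1+\theta C)}1 .
\]
Then $d^{\sigma_3}TM$ equals
\[
\mat0{-d/C}{C/d}{1/d},\qquad
\mat{d(1+\theta C)}{d\theta}0{[d(1+\theta C)]^{-1}} .
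\]
Both are holomorphic. At $a$ the functions $C$ and $d$ have simple poles. At
$b$ the function $1+\theta C$ has a simple pole and $d$ has a simple zero.

\item[(iv)] Everywhere else we take $P=d^{\sigma_3}E$.
\end{itemize}

We look for $X$ in the form $X=RPE^{-1}$. The matrix $R$ must be holomorphic in
each region and tend to $1$ at infinity. Across the boundaries it must obey
$R_{\rm out}=R_{\rm in}V$ with $V=P_{\rm in}P_{\rm out}^{-1}$.

The matrices $T$ are upper triangular in the upper half plane and lower
triangular in the lower one. Hence $W=V-1$ is exponentially small as
$x\to\infty$, except on the circles around $\pm1$. On these circles
Appendix~\ref{appA} gives the uniform expansions
\begin{equation}\label{jump}
V\sim A(\alpha_+(z),\omega_+(z),\zeta_+),\qquad
V\sim\sigma_1A(\alpha_-(z),\omega_-(z),\zeta_-)\sigma_1,
\end{equation}
where
\begin{equation}\label{A}
A(\alpha,\omega,\zeta)=
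\mat{F_{-\alpha}(\zeta)}{\frac{\alpha\omega}{i\zeta}F_{1+\alpha}(-\zeta)}
{\frac{\alpha}{i\omega\zeta}F_{1-\alpha}(\zeta)}{F_\alpha(-\zeta)},\qquad
F_\alpha(\zeta)=\sum_{k\ge0}\frac{(\alpha)_k^2}{k!\,(i\zeta)^k}.
\end{equation}
Here $\omega_\pm(z)=e^{h_\pm(z)}e^{ix}x^{-2\alpha_\pm(z)}$, with
\begin{equation}\label{h}
h_\pm(z)=\ln\eta(\alpha_\pm(z))\pm\ln\big(\theta(z)d_\pm(z)^2\big),\qquad
\eta(\alpha)=\frac{\Gamma(1+\alpha)}{\Gamma(1-\alpha)}.
\end{equation}
From now on $\alpha_\pm$, $h_\pm$ and $h'_\pm$ without an argument denote the
values at $z=\pm1$.

\paragraph{The large distance expansion.}
We conjugate $R$ and $V$ with $x^{(\alpha_+-\alpha_-)\sigma_3/2}$. This leaves
their diagonal entries unchanged and replaces $\omega_\pm$ by
\begin{equation}\label{omega}
\omega_\pm(z)=\chi\,\exp\big[h_\pm(z)-2(\nu(z)-\nu(\pm1))\,\ell\,\big],
\qquad\chi=e^{ix}x^{-s},\quad\ell=\ln x .
\end{equation}
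Since $|\re s|<1$, a sufficiently small fixed $\delta$ makes $W$ decay like a
power of $x$ on the whole contour. The Cauchy operator on this fixed contour is
bounded in $L^2$. Hence for large $x$ the matrix $R=1+R_1/z+\ldots$ exists and
is given by its Neumann series \cite{dei93}. The product $RPM$ has no jumps,
so it is entire and Eq.~\eqref{X} holds with $(X_1)_{11}=d_1+(R_1)_{11}$.

Up to an error of any prescribed order we may truncate the Neumann series, drop
the exponentially small jumps, and truncate the expansions \eqref{jump}. The
terms of the latter are meromorphic in the discs. Thus
\begin{equation}\label{neumann}
R_1\sim\sum_{m\ge1}\oint\frac{dz_1}{2\pi i}\cdots\oint\frac{dz_m}{2\pi i}\,
\frac{W(z_1)\cdots W(z_m)}{(z_2-z_1)\cdots(z_m-z_{m-1})},
\end{equation}
where each $z_j$ runs over two circles around $\pm1$, with radii decreasing in
$j$. Evaluating the residues gives
\begin{equation}\label{series}
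\varphi\sim\hat\varphi=-id_1+\sum_{k\ge1}x^{-k}f_k(\ell,\chi).
\end{equation}
Each $f_k$ is a polynomial in $\ell$ and $\chi^{\pm1}$ that contains only
powers $\chi^l$ with $|l|\le k$. Its coefficients are universal polynomials
over $\Q(i)$ in the following numbers: $e^{\pm h_+}$, $e^{\pm h_-}$,
$\alpha_\pm$, and the Taylor coefficients of positive order of $\nu(z)$ and
$h_\pm(z)$ at $z=\pm1$.

All estimates are uniform in $|\im x|\le1$. Eq.~\eqref{phiX} extends across the
zeros of $\tau_0$ by continuity, so $\varphi$ is holomorphic in this strip for
large $\re x$. By Cauchy's inequality, Eq.~\eqref{series} may be differentiated
term by term.

For the physical data $d_1=K$, and the terms $m=1,2$ of Eq.~\eqref{neumann}
give
\begin{equation}\label{explicit}
\frac{G'}{G}\sim-iK-\frac\beta x-\frac{i}{x^2}\Big\{
\sum_\pm\pm\,\alpha_\pm^2\big[h'_\pm+\nu'(\pm1)(3-2\ln x)\big]
-\frac{\alpha_+\alpha_-}2\big(\Omega-\Omega^{-1}\big)\Big\}+\ldots,
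\end{equation}
with $\Omega=e^{h_++h_-}\chi^2$ and $\beta=(1-\nu(1))^2+\nu(-1)^2$. Integration
confirms the power law $G\simeq{\rm const}\cdot e^{-iKx}x^{-\beta}$ of
\cite{gam20}. For $c\to\infty$ the exponent tends to the value $(1+K^2)/2$ of
\cite{rec12}. The corrections have the form found in \cite{kit09} for small
kernels.

\paragraph{High orders.}
Through $h'_\pm$, Eq.~\eqref{explicit} contains values of the digamma function.
We now show that its higher derivatives enter the higher orders. Let $h_n$,
$n\ge1$, be the coefficient of $(z-1)^n$ in $h_+(z)$, regarded as an
independent variable of the universal polynomials.

We expand the integrand of Eq.~\eqref{neumann} in the local variables
$z_j\mp1$ and count degrees. Consider a term proportional to $x^{-k}$ in which
the orders of the Taylor coefficients add up to $J$. Its numerator has degree
$J-k$. A factor $1/(z_{j+1}-z_j)$ has degree $-1$ if both variables encircle
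the same point, and degrees $\ge0$ otherwise. A nonzero residue requires total
degree $-m$. Hence $k\ge J+1$, with equality only if all variables encircle the
same point.

It follows that $h_n$ does not occur before the order $x^{-n-1}$. At that order
it occurs linearly, only $z=1$ contributes, and no other Taylor coefficient of
positive order accompanies it. In particular no factor $\ell$ appears. The
factor $\omega_+(1)$ cancels from a diagonal entry. So $h_n$ is multiplied by a
polynomial $\gamma_n(\alpha_+)$ with coefficients in $\Q(i)$.

To see that $\gamma_n\ne0$ we compute its term of order $\alpha_+^2$. This term
comes from $m=2$, namely from $-{\rm Res}([W_{12}]_{\rm reg}W_{21})$, where
$[\cdot]_{\rm reg}$ is the regular part at $z=1$. For constant $\alpha_+(z)$
and $h_+(z)$ the regular part vanishes, so $h_n$ must be taken from $W_{12}$.
By Eq.~\eqref{A} the contribution to $(R_1)_{11}$ is
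\[
-\frac{\alpha_+^2h_n}{(ix)^{n+1}}\sum_{j=1}^n(-1)^{j-1}(j-1)!\,(n-j)!
=-\frac{\alpha_+^2h_n}{(ix)^{n+1}}\,\frac{n!\,(1-(-1)^n)}{n+1}.
\]
The sum telescopes because
$(n+1)(j-1)!\,(n-j)!=(j-1)!\,(n-j+1)!+j!\,(n-j)!$. We have proved
\begin{equation}\label{key}
\frac{\partial\hat\varphi}{\partial h_n}
=\gamma_n(\alpha_+)\,x^{-n-1}+\text{higher powers of }x^{-1},
\qquad\gamma_n\not\equiv0\ \text{ for odd }n .
\end{equation}

\section{Differential Transcendence}\label{trans}

We fix $0<c<\infty$ and $\Lambda\in\mathbb R$, and suppose that $G$ satisfies
an algebraic differential equation. Eq.~\eqref{key} would lead to a
contradiction if the polygamma values in the $h_n$ were algebraically
independent. This is not known for prescribed $c$ and $\Lambda$. We therefore
first transport the differential equation to nearby data \eqref{general} for
which independence can be proved.

\subsection{Deformation of the Parameters}

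By assumption, $x$, the coefficients of the equation and all derivatives of
$\tau_1$ generate a field of finite transcendence degree over $\Q$. So there is
a nonzero polynomial $Q$ with \emph{rational} coefficients such that
\begin{equation}\label{ade}
Q\big(\tau_1,\tau_1',\ldots,\tau_1^{(r)}\big)=0 .
\end{equation}
This holds for all $x$, since $\tau_1$ is entire.

We label the data \eqref{general} by $p=(a,b,\kappa,\mu_0,\mu_1)$. As $a\ne b$,
this vector determines $m_a$ and $m_b$. The moments satisfy
\[
\mu_{k+2}-(a+b)\mu_{k+1}+ab\,\mu_k=\kappa\int_{-1}^1q^k\,dq,
\]
so they are polynomials in $p$ over $\Q$. The Taylor coefficients in $x$ of the
kernels \eqref{kernel} lie in $\Q(i)[a,q,q']$. At $x=0$ both kernels are
constant, so the $n$-th term of each Fredholm series is
$\mathcal O(x^{n-1})$. Therefore every Taylor coefficient of $\tau_1$ is a
polynomial in $p$ over $\Q(i)$. Eq.~\eqref{ade} is thus a set of polynomial
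relations over $\Q(i)$ for the physical point $p_0$. It holds for every $p$
that satisfies the same relations.

Put $t_\pm=\kappa/(\pm1-b)$, so that $S(\pm1)=1+2\pi it_\pm$. Let $t_0$ be the
physical value of $t_+$. By Eq.~\eqref{phys},
\begin{equation}\label{pi}
\im\,(1/t_0)=-\pi .
\end{equation}
Since $\pi$ is transcendental, so is $t_0$, for all $c$ and $\Lambda$.

We complete $t_0$ to a transcendence basis $t_0,y_1,\ldots,y_m$ of the field
$\Q(i,\pi,p_0)$. If $t_0$ and $\pi$ are algebraically independent, we choose
$y_1=\pi-t_0$. Otherwise $t_0$ is algebraic over $\Q(\pi)$. In both cases
$t_0$ and $\pi$ are each transcendental over $k_0=\Q(i,y_1,\ldots,y_m)$.

The field $\Q(i,\pi,p_0)$ is a finite extension of $k_0(t_0)$. We replace $t_0$
by a variable $t$ and apply the implicit function theorem to the minimal
polynomial of a primitive element. This gives a curve $p(t)$ with
$p(t_0)=p_0$, holomorphic near $t_0$ and algebraic over $k_0(t)$. It preserves
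every polynomial relation over $k_0$ between $t_0$ and $p_0$. In particular,
$t_+=t$ and Eq.~\eqref{ade} hold along the curve.

\subsection{Choice of a Generic Point}

Along the curve $t_-(t)-t$ is algebraic over $k_0(t)$. It is not zero, because
$t_-\neq t_+$ at $p_0$. The zeros, poles and branch points of all its branches
are therefore algebraic over $k_0$. The point $t_*=-1/(2\pi i)$ is not among
them. So $S(1)=1+2\pi it$ vanishes at $t_*$, whereas every branch of
$S(-1)=1+2\pi it_-(t)$ is holomorphic and nonzero there.

We parametrize the curve by $v=\nu(1)$, so that $t=t_*(1-e^{2\pi iv})$, and we
write $w(v)=\nu(-1)$. Continue $w$ along a path into a half plane
$\im v\gg1$. The path can avoid the discrete set of points where a branch of
$S(-1)$ is singular or zero. In the half plane $t$ is close to $t_*$, where $w$
is a holomorphic function of $t$. Hence
\begin{equation}\label{periodic}
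w(v+1)=w(v)
\end{equation}
in that half plane. In particular $v+w(v)$ is not constant.

Let $\phi_n=(\ln\eta)^{(n)}$ for $n\ge1$. The functions $\phi_n(w(v))$ are
meromorphic along the path and periodic in the half plane. By H\"older's
theorem in the form of Appendix~\ref{appB}, the functions
$\phi_1(v),\phi_2(v),\ldots$ are algebraically independent over
\begin{equation}\label{field}
\Q\big(v,w,\phi_1(w),\phi_2(w),\ldots\big).
\end{equation}
Polynomial identities survive analytic continuation, so this is also true in a
small disc around the physical value of $v$.

There are only countably many polynomials over $\Q$ in
$v,w,\phi_n(v),\phi_n(w)$. Each is holomorphic in this disc, and it either
vanishes identically or has countably many zeros. We fix a point $v$ of the
disc that avoids all these isolated zeros and satisfies $\re(v+w)\notin\Z$. At
this point:
\begin{itemize}
\item Eq.~\eqref{ade} and the results of Sec.~\ref{large} hold;
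\item $\alpha_+=v+n_+$ is transcendental, so $\gamma_n(\alpha_+)\ne0$ for all
odd $n$;
\item the numbers $\phi_n(v)$ are algebraically independent over the field of
numbers \eqref{field}.
\end{itemize}

We next examine the other numbers in $\hat\varphi$. The function $\nu'(z)$ is
rational. Integration by parts in Eq.~\eqref{d} then shows that
$d'/d-\nu'(z)\ln\frac{z-1}{z+1}$ is rational as well. Consequently all Taylor
coefficients of $\nu$ and of $(\ln\theta d_\pm^2)'$ at $\pm1$ lie in one
finitely generated field. We adjoin its generators, together with $i$, $d_1$,
$e^{h_+}$ and $e^{h_-}$, to the field \eqref{field}, and call the result $k_1$.

An integer shift of the argument changes $\phi_n$ by a rational function over
$\Q$. By Eq.~\eqref{h}, the Taylor coefficients of positive order of $h_-(z)$
therefore lie in $k_1$, and
\[
h_n-\frac{\nu'(1)^n}{n!}\,\phi_n(v)\ \in\
k_1\big(\phi_1(v),\ldots,\phi_{n-1}(v)\big).
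\]
Because $c$ is finite, $\nu'(1)\ne0$. So
$k_1(h_1,\ldots,h_n)=k_1(\phi_1(v),\ldots,\phi_n(v))$. Only finitely many
numbers were adjoined to \eqref{field}, so this field has transcendence degree
at least $n-{\rm const}$ over $k_1$. We conclude that
\begin{equation}\label{indep}
h_n\ \text{is transcendental over}\ k_1(h_1,\ldots,h_{n-1})
\ \text{for all large }n .
\end{equation}

\subsection{Absence of a Differential Equation}

By Eq.~\eqref{ade}, $\varphi=\tau_1'/\tau_1$ also satisfies a nontrivial
algebraic differential equation with rational coefficients. We first show that
the formal series $\hat\varphi$ satisfies the same equation.

Substituting $\hat\varphi$ gives a series of the type \eqref{series} that is
asymptotic to zero. The modulus of a term $x^{-k}\ell^j\chi^l$ is
$x^{-k-l\re s}\ln^jx$, and $k+l\re s\ge k(1-|\re s|)$. A nonzero series
therefore has finitely many terms of largest order, and they have distinct $l$.
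After division by their common order, they form a nonzero trigonometric
polynomial in $x-\im s\,\ln x$. This does not tend to zero. Hence the
substituted series vanishes.

We regard $\hat\varphi$ as an element of the field
$\C(\ell,\chi)((x^{-1}))$, with $\partial_x\ell=1/x$ and
$\partial_x\chi=(i-s/x)\chi$. The constants of this differential field are the
complex numbers. To see this, let $\sum_{k\ge m}x^{-k}g_k$ with $g_m\ne0$ have
zero derivative. The two leading orders read
\[
\partial_\chi g_m=0,\qquad i\chi\,\partial_\chi g_{m+1}=(m-\partial_\ell)g_m .
\]
The derivative of a rational function of $\chi$ has no residue, so
$\partial_\ell g_m=mg_m$. As $g_m$ is rational, this forces $m=0$ and
$g_0\in\C$. The same argument applied to the series minus $g_0$ shows that it
is zero.

Now choose a nonzero polynomial $\tilde Q$ over $\Q$ of least total degree such
that $\tilde Q(\hat\varphi,\ldots,\hat\varphi^{(r)})=0$ for some $r$. Let
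$q_0,\ldots,q_r$ be its partial derivatives evaluated at $\hat\varphi$. By
minimality they are not all zero.

By Eq.~\eqref{indep}, for each large $n$ there is a derivation $\mathfrak d_n$
of the field $\C$ that vanishes on $k_1(h_1,\ldots,h_{n-1})$ and satisfies
$\mathfrak d_nh_n=1$. We let it act on the coefficients of our series. It
commutes with $\partial_x$, because $i$ and $s$ belong to $k_1$. Applying it to
$\tilde Q=0$ gives
\begin{equation}\label{linear}
\sum_{j=0}^rq_j\,\partial_x^j\,(\mathfrak d_n\hat\varphi)=0 .
\end{equation}
On the other hand, the chain rule and Eq.~\eqref{key} give
\[
\mathfrak d_n\hat\varphi
=\sum_{j\ge n}(\mathfrak d_nh_j)\frac{\partial\hat\varphi}{\partial h_j}
=\gamma_n(\alpha_+)\,x^{-n-1}+\text{higher powers of }x^{-1}.
\]
For large odd $n$ these series have different leading powers, so they are
linearly independent over $\C$. But in a differential field with constants
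$\C$, the nontrivial linear equation \eqref{linear} has at most $r$ independent
solutions.

This contradiction proves (II). \emph{For all $0<c<\infty$ and
$|K|<k_{\rm F}$, the Green's function satisfies no algebraic differential
equation.}

\section{Summary \& Conclusion}\label{summary}

Starting from the determinant formula \eqref{glz}, we have determined how far
the Painlev\'e description of the extra particle's Green's function extends.
It holds to all orders in $1/c$. The corrections follow from the recursion
\eqref{algo}, the first one is Eq.~\eqref{first}, and the series for $G$
converges for $c^2+\Lambda^2>k_{\rm F}^2$.

At fixed finite coupling, neither a Painlev\'e equation nor any other algebraic
differential equation holds. The limiting cases are $G=e^{-iKx}$ for $c=0$,
$G=\sin x/x$ for $|K|=k_{\rm F}$, and Eq.~\eqref{PV} for $c=\infty$. In the
range $0\le c\le\infty$, $|K|\le k_{\rm F}$, these are exactly the cases in
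which $G$ satisfies an algebraic differential equation.

The obstruction is the momentum dependence of the scattering phase. It brings
ever higher derivatives of the Gamma function into the large distance
expansion, whereas in the hardcore limit the phase is constant. Our result does
not exclude partial differential or integro-differential equations of the kind
studied in \cite{its90,cla23}. We have not treated attractive coupling, nonzero
temperature, or the Lieb--Liniger gas.

\appendix

\section{Confluent Hypergeometric Solution}\label{appA}

For $\alpha\notin\Z$ let $S=e^{2\pi i\alpha}$ and $\eta=\eta(\alpha)$. With
Tricomi's function $U$ and the convention $\pm i\zeta=e^{\pm i\pi/2}\zeta$, we
define
\begin{equation}
Z_\alpha(\zeta)=e^{i\pi\alpha/2}
\mat{U(-\alpha,1,-i\zeta)}{\alpha\eta\,U(1+\alpha,1,i\zeta)}
{-\alpha\eta^{-1}U(1-\alpha,1,-i\zeta)}{U(\alpha,1,i\zeta)}
e^{i\zeta\sigma_3/2}.
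\end{equation}
We use three standard facts (Secs.~13.2 and 13.7 of \cite{dlmf}). First,
\[
{}_1F_1(\alpha;1;y)=\frac{e^{-i\pi\alpha}}{\Gamma(1-\alpha)}\,U(\alpha,1,y)
-\frac{e^{-i\pi\alpha}}{\Gamma(\alpha)}\,e^y\,U(1-\alpha,1,e^{i\pi}y).
\]
Second, $U(\alpha,1,y)+{}_1F_1(\alpha;1;y)\ln y/\Gamma(\alpha)$ is entire in
$y$. Third,
$U(\alpha,1,y)\sim y^{-\alpha}\sum_k(\alpha)_k^2(-y)^{-k}/k!$ in closed
subsectors of $|\arg y|<3\pi/2$, locally uniformly in $\alpha$.

Let $\psi_1,\psi_2$ be the columns of $Z_\alpha$. By the first fact their sum is
entire,
\[
\psi_1+\psi_2=e^{-i\pi\alpha/2}e^{i\zeta/2}
\begin{pmatrix}\Gamma(1+\alpha)\,{}_1F_1(-\alpha;1;-i\zeta)\\
\Gamma(1-\alpha)\,{}_1F_1(1-\alpha;1;-i\zeta)\end{pmatrix}.
\]
The second fact and the reflection formula for $\Gamma$ show that
\begin{equation}\label{log}
\psi_1-\frac{S-1}{2\pi i}(\psi_1+\psi_2)\ln\zeta
\qquad\text{and}\qquad
\psi_2+\frac{S-1}{2\pi i}(\psi_1+\psi_2)\ln\zeta
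\end{equation}
are entire in $\zeta$ and holomorphic in $\alpha$.

By the third fact, $\psi_1$ and $\psi_2$ are asymptotic to the columns of
$A(\alpha,\eta,\zeta)\,\zeta^{\alpha\sigma_3}e^{i\zeta\sigma_3/2}$. This holds
for $-\pi<\arg\zeta<2\pi$ and for $-2\pi<\arg\zeta<\pi$, respectively.
Eq.~\eqref{log} implies
\[
\psi_2+(1-S^{-1})\psi_1=S^{-1}\psi_2(e^{-2\pi i}\zeta),\qquad
\psi_1+(1-S^{-1})\psi_2=S^{-1}\psi_1(e^{2\pi i}\zeta).
\]
Therefore
\begin{equation}
Z_\alpha(\zeta)\,T^{-1}\,\zeta^{-\alpha\sigma_3}e^{-i\zeta\sigma_3/2}
\sim A(\alpha,\eta,\zeta)
\end{equation}
holds uniformly in closed subsectors, with
\[
T=1\ \ (|\arg\zeta|<\pi),\quad
T=\mat1{S^{-1}-1}01\ \ (0<\arg\zeta<2\pi),
\]
and with the transpose of the latter matrix for $-2\pi<\arg\zeta<0$. After
conjugation with $\theta^{\sigma_3/2}$, and also with $\sigma_1$ at $z=-1$,
these are the matrices $T$ of region (ii). This proves Eq.~\eqref{jump} on the
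full circles.

\section{H\"older's Theorem with Periodic Coefficients}\label{appB}

Let $\Pi$ be the field of $1$-periodic meromorphic functions in a half plane
$\im v>v_0$. The variable $v$ is transcendental over $\Pi$. We show that
$\phi_1,\phi_2,\ldots$ are algebraically independent over $\Pi(v)$. This is a
known variant of H\"older's theorem \cite{hol87,har08}, and we include the
short argument.

From $\eta(v+1)=-v(v+1)\eta(v)$ it follows that the functions
$y_n=(\phi_1-1/v)^{(n-1)}$ satisfy
\[
y_n(v+1)-y_n(v)=\Delta_n(v):=2(-1)^{n-1}(n-1)!\,v^{-n}.
\]
It suffices to prove that the $y_n$ are independent. Suppose that a nonzero
polynomial $H(v;y_1,\ldots,y_n)$ over $\Pi(v)$ vanishes on them. Choose one
whose leading monomial is minimal in the graded lexicographic order, and
normalize its leading coefficient to $1$.

The polynomial $H(v+1;y+\Delta)-H(v;y)$ also vanishes on the $y_n$, and the
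leading monomial cancels in it. By minimality it is zero. This invariance is
inherited by the partial derivatives of $H$ with respect to the $y_j$.

One of these derivatives, possibly $H$ itself, has degree one, say
$\sum_jb_jy_j+b_0$. Its invariance means that $b_j\in\Pi$ for $j\ge1$ and that
\[
\sum_{j\ge1}b_j\Delta_j(v)=b_0(v)-b_0(v+1).
\]
As a rational function over $\Pi$, the left hand side has exactly one pole, at
$v=0$. The right hand side has either no pole in $\Z$ or at least two. This is
a contradiction.

\end{document}
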